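\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\title[The shape of a liquid drop]{The Young--Laplace equation: the shape of a liquid drop has no closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

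\begin{abstract}
Consider a liquid at rest under gravity whose free surface is a surface of revolution. We prove that, unless this surface is a horizontal plane, no arc of its meridian has an explicit, parametric or implicit representation by classical functions. We also prove that distinct meridians are algebraically independent, up to reflection, and that the height of capillary rise in a tube is a differentially transcendental function of the contact angle for all but countably many radii. The proofs rest on the determination of all invariant subvarieties of the equation and of the Galois groups of all its variational equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the Young--Laplace equation for a surface of revolution $z=u(r)$,
\begin{equation}\label{YL}
\frac1r\,\frac{d}{dr}\left(\frac{r\,u'}{\sqrt{1+u'^2}}\right)=\kappa u,\qquad \kappa\neq0 .
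\end{equation}
It says that the mean curvature is proportional to the height; an additive constant on the right is removed by a vertical translation. It governs sessile drops, pendant drops, liquid bridges, and the menisci inside and outside a circular tube. We refer to \cite{Fi} for the general theory. We call \emph{profile} any solution other than the plane $u=0$.

Two neighbouring problems were integrated long ago by elliptic integrals. Without gravity one finds the surfaces of Delaunay, and with translational instead of rotational symmetry one finds Euler's elastica. For \eqref{YL}, which dates from 1805--1806, no profile has been found in closed form. It is commonly held that there is none, but we know of no proof. The purpose of this paper is to give one.

In the absence of a formula, the equation has been studied by approximation. Bashforth and Adams \cite{BA} devised their multistep method in order to tabulate its solutions, and numerical work continues today \cite{Tr}. Laplace and Rayleigh \cite{Ra} gave asymptotic formulas for the rise in a tube, and Laplace's expansion was justified to all orders by Miersemann \cite{Mi}. Concus and Finn \cite{CF} constructed a solution which is singular on the axis.

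Proofs that a nonlinear equation has no classical solutions go back to the work of Nishioka \cite{Ni1} and Umemura \cite{Um} on the first Painlev\'e equation. Algebraic independence of distinct solutions is known for that equation \cite{Ni2} and for generic Painlev\'e equations \cite{NP}. For equations with generic coefficients, see \cite{DF,Ja}; these results do not apply to an individual equation such as \eqref{YL}.

A Galoisian approach is due to Casale \cite{Ca}, and the work closest to ours is that of Casale and Weil \cite{CW}. They compute the Malgrange pseudogroup of a second order equation from the higher variational equations \cite{MRS} along an algebraic solution, and deduce that the \emph{general} solution is not classical in the given independent variable. This leaves open the case of special solutions, and drops are special: they form the one-parameter family of solutions which are regular on the axis. It also leaves open parametric and implicit representations, although the formulas of Euler and Delaunay are parametric.

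We prove the following, for every $\kappa\in\C^*$.
\begin{enumerate}
\item No arc of any profile is in closed form (Theorem \ref{closed}). Our notion of closed form allows algebraic, elementary and abelian functions, quadratures, solutions of linear equations of any order and of algebraic equations of first order, auxiliary parameters and implicit equations.
\item Every nonconstant family of profiles is differentially transcendental in its parameter, and every nonconstant local first integral is differentially transcendental (Theorems \ref{families} and \ref{integrals}).
\item Any number of profiles which are distinct up to sign are algebraically independent over $\C(r)$, together with their first derivatives (Theorem \ref{independent}).
\end{enumerate}

The argument has three parts. We first show that the plane is the only solution which satisfies an algebraic relation between $r$, $u$ and $u'$, so that every profile is a general solution. We then show that the variational equations along a general solution have the largest possible Galois groups. This comes down to one fact about Bessel functions: the integral $\int rJ_1(r)^4\,dr$ grows logarithmically. Finally, we deduce that the equation acquires no infinitesimal symmetry in any extension of finite transcendence degree. A closed form would produce such a symmetry.

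\medskip
\noindent\textbf{Structure of the paper.}
Section 2 sets up the phase space, the notion of closed form and the variational equations. In Section 3 we find the invariant subvarieties, and in Section 4 we compute the Galois groups. Section 5 contains the proofs of the three results above. In Section 6 we apply them to the capillary tube.

\section{The Capillary Equation and Its Variational Equations}

\subsection{The Phase Space}\label{phase}
Let $\varphi$ be the inclination of the meridian and $w=e^{i\varphi}$. Put
$$R=\C[r^{\pm1},z,w^{\pm1}],\qquad c=\frac{w+w^{-1}}2,\qquad s=\frac{w-w^{-1}}{2i},\qquad \partial_\varphi=iw\,\partial_w .$$
Parametrized by arc length, \eqref{YL} is the vector field
$$v=c\,\partial_r+s\,\partial_z+\Big(\kappa z-\frac sr\Big)\partial_\varphi$$
on $X=\operatorname{Spec}R$. Let $F$ be the fraction field of $R$, with the derivation $D=v/c$.

A \emph{solution} in a differential extension $(L,D)$ of $(\C(r),d/dr)$ is a pair $(z,w)\in L\times L^*$ such that
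\begin{equation}\label{sys}
c\,Dz=s,\qquad D(rs)=\kappa rz .
\end{equation}
Then $c\ne0$, and the induced map $R\to L$ carries $v$ to $cD$. A profile is a nonzero holomorphic solution $u$ of \eqref{YL} on a disc in $\C^*$, for either determination of the square root. It gives the solution $z=u$, $c=(1+u'^2)^{-1/2}$, $s=cu'$. The system \eqref{sys} is unchanged by each of the substitutions
\begin{equation}\label{sym}
(z,w)\mapsto(-z,w^{-1}),\qquad (\kappa,w)\mapsto(-\kappa,-w).
\end{equation}
The plane corresponds to the two invariant curves $\Gamma_\pm=\{z=0,\ w=\pm1\}$.

Put $y=rs$. The field $F$ is quadratic over $\C(r,z,y)$, since $(rc)^2=r^2-y^2$. In the coordinates $r,z,y$ we have
$$D=\partial_r+H_y\partial_z-H_z\partial_y,\qquad H=-rc-\tfrac12\kappa rz^2 .$$

\subsection{Closed Forms}
Let $U\subset\C^N$ be a polydisc with coordinates $t_1,\dots,t_N$.

\begin{definition}
A ring $\cA$ of holomorphic functions on $U$ is \emph{classical} if there is a chain $\C[t]=\cA_0\subset\dots\subset\cA_m=\cA$ of rings stable under the partial derivatives, in which each step is of one of two types.
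\begin{enumerate}
\item[(G)] We are given an algebraic group $G$, an affine open set $V\subset G$ and a holomorphic map $g:U\to V$ such that $dg\,g^{-1}=\sum\Theta_j\,dt_j$ with $\Theta_j\in\Lie(G)\otimes\cA_i$. We adjoin the functions $f\circ g$ for $f\in\C[V]$.
\item[(O)] We adjoin one function $f$. Then, finitely many times, we adjoin a root $h$ of a polynomial $P$ over the ring obtained so far, together with $1/P'(h)$.
\end{enumerate}
A plane arc is \emph{in closed form} if there are a classical ring $\cA$ and $\Phi_1,\dots,\Phi_{N-1},r,z\in\cA$ such that the arc is the image under $(r,z)$ of a disc in $\{\Phi_1=\dots=\Phi_{N-1}=0\}$ along which the $d\Phi_l$ are independent.
\end{definition}

Step (G) gives primitives, exponentials, solutions of linear systems and abelian functions when $G$ is $\mathbb G_a$, $\mathbb G_m$, $\mathrm{GL}_n$ and an abelian variety respectively. Step (O) gives quotients, algebraic functions and solutions of first order algebraic equations. For $N=1$, after shrinking the disc, we recover the reducible functions of Painlev\'e, Nishioka and Umemura (see \cite[Definition 2]{CW}), in an arbitrary parameter $t$. The case $N=2$ includes implicit equations $\Phi(r,z)=0$.

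\subsection{Variational Equations and Jet Groups}\label{VE}
Let $S_d\subset\C[\zeta,\eta]$ be the space of forms of degree $d$, and write $X_h=h_\eta\partial_\zeta-h_\zeta\partial_\eta$. Let $\cJ_k$ be the group of $k$-jets of formal area-preserving automorphisms of $(\C^2,0)$. It is the semidirect product of $\SL$ and a unipotent group $U_k$. The map $h\mapsto X_h$ identifies $\Lie(\cJ_k)$ with $S_2\oplus\dots\oplus S_{k+1}$, and $\Lie(U_k)$ with $S_3\oplus\dots\oplus S_{k+1}$.

Let $A_d\in F\otimes S_d$ be the term of degree $d$ in the Taylor expansion of $H(r,z+\zeta,y+\eta)$, and let $A=A_2+A_3+\cdots$. The \emph{$k$-th variational equation} along the general solution is
\begin{equation}\label{VEk}
DY=X_A(Y),
\end{equation}
where $Y=(\zeta,\eta)$ is a pair of series without constant term, truncated after order $k$. The monomials of degree $1,\dots,k$ in $\zeta,\eta$ then satisfy a block-triangular linear system with matrix in $\Lie(\cJ_k)\otimes F$.

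We shall see in Corollary \ref{generic} that the constants of $F$ are $\C$. By Picard--Vessiot theory \cite[Proposition 1.31 and its proof]{PS}, the Picard--Vessiot field $\cE_k$ of this system is generated by a jet $g\in\cJ_k(\cE_k)$ with $Dg=X_A\circ g$. The Galois group is a closed subgroup $G_k\subset\cJ_k$, acting by $g\mapsto g\circ\tau$. Truncation maps $G_k$ onto $G_j$ for $j\le k$.

\subsection{The Bessel System}
Let $\cO$ be the local ring of $X$ along $\Gamma_+$. It is regular, hence factorial, with maximal ideal $(z,y)$ and completion $\C(r)[[z,y]]$. It is stable under $D$, and
$$H=-r+\frac{y^2}{2r}-\frac{\kappa rz^2}2+\frac{y^4}{8r^3}+O(y^6).$$
The linear part of \eqref{sys} is therefore
$$(\mathrm B_\kappa):\qquad z'=y/r,\qquad y'=\kappa rz .$$
This is Bessel's equation of order $0$ in the variable $\sqrt{-\kappa}\,r$. Its Galois group over $\C(r)$ is $\SL$ \cite{Ko}. As $\SL$ is connected, the same holds over any finite extension $\kk$ of $\C(r)$. We define on $\kk[z,y,\zeta,\eta]$
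$$D_0=\partial_r+\frac yr\partial_z+\kappa rz\,\partial_y+\frac\eta r\partial_\zeta+\kappa r\zeta\,\partial_\eta,\qquad W=z\eta-y\zeta .$$
We have $D_0W=0$. Restriction to the \emph{diagonal} $(\zeta,\eta)=(z,y)$ commutes with $D_0$ and kills $W$.

\begin{lemma}\label{bessel}
\begin{enumerate}
\item Let $P\neq0$ be homogeneous of degree $j$ in $(z,y)$ and of degree $n$ in $(\zeta,\eta)$. If $D_0P\in\kk P$, then $j=n$ and $P\in\kk W^n$.
\item If $0\ne f\in\cO$ and $Df\in f\cO$, then $f$ is a unit.
\item No $f\in\kk[z,y]$ satisfies $D_0f=y^4/r^3$.
\item If $(\mathrm B_{\kappa_1})$ and $(\mathrm B_{\kappa_2})$ are equivalent over $\kk$, then $\kappa_1=\kappa_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polynomial $P$ defines an $\SL$-stable line in $S_j\otimes S_n$. By the Clebsch--Gordan formula, such a line exists only for $j=n$, and it is then unique.

(2) Apply (1), with $n=0$, to the term of lowest degree of $f$.

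(3) Embed $\kk$ in the field of Puiseux series at $r=\infty$. The system $(\mathrm B_\kappa)$ has the formal solutions
$$z_\pm=e^{\pm\sqrt\kappa r}r^{-1/2}\big(1+O(r^{-1})\big),\qquad y_\pm=\pm\sqrt\kappa\,e^{\pm\sqrt\kappa r}r^{1/2}\big(1+O(r^{-1})\big).$$
Substitute $a(z_+,y_+)+b(z_-,y_-)$ in the equation and take the coefficient of $a^2b^2$. On the left we get the derivative of a Puiseux series. On the right we get $6y_+^2y_-^2/r^3=6\kappa^2/r+O(r^{-2})$, which is not such a derivative.

(4) An equivalence yields a nonzero solution of $z''+z'/r=\kappa_2z$ which is the product of $e^{\sqrt{\kappa_1}r}$ and a Puiseux series at infinity. Compare the leading terms.
\end{proof}

\section{The Invariant Subvarieties}

This section is devoted to the following result.

\begin{theorem}\label{invariant}
The only nonzero prime ideals of $R$ stable under $v$ are those of $\Gamma_+$ and $\Gamma_-$.
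\end{theorem}

\subsection{Algebraic Solutions}
We use the area form $\theta=r\,dr/c$. Along a solution, $\theta=r(c\,dr+s\,dz)$.

\begin{lemma}\label{puiseux}
Let $(z,w)$, with $z\neq0$, be a solution in Puiseux series at $r_0\in\mathbb P^1(\C)$.
\begin{enumerate}
\item If $r_0\neq0,\infty$, then $z$, $s$ and $c$ have no pole.
\item If $r_0=0$, then either $\theta$ has no pole or $\theta\sim-dr/(\kappa r)$.
\item If $r_0=\infty$, then $\theta\sim3\,dr/(\kappa r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_0$ be finite. Suppose first that $s$ and $c$ have no pole and that $z$ has a pole of order $\alpha>0$. As $Dz=s/c$, the series $c$ vanishes to order $\alpha+1$. Hence $s=\sigma+O((r-r_0)^{2\alpha+2})$ with $\sigma=\pm1$, and $\kappa rz=D(rs)\to\sigma$. This forces $r_0=0$ and $z\sim\sigma/(\kappa r)$, so that $\theta=r\,dz/s\sim-dr/(\kappa r)$.

Suppose next that $s$, or equivalently $c$, has a pole. If $r_0=0$, then $\theta=r\,dr/c$ has no pole. If $r_0\ne0$, then $Dz=s/c\to\pm i$, so $z$ has no pole. Then $D(rs)$ has no pole, and neither has $s$, a contradiction. If none of $z,s,c$ has a pole, then $\theta$ has none. This proves (1) and (2).

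At infinity, write $z\sim ar^\alpha$ with $a\neq0$. If $\alpha\le-1$, then $s/c=O(r^{\alpha-1})$, so $c\to\pm1$ and $D(rs)=O(r^{\alpha-1})$. This contradicts $D(rs)\sim\kappa ar^{\alpha+1}$. Hence $\alpha>-1$, and $s\sim\kappa ar^{\alpha+1}/(\alpha+2)$ has a pole. It follows that $Dz\to\pm i$, so $\alpha=1$ and $c=s/Dz\sim\kappa r^2/3$.
\end{proof}

\begin{proposition}\label{algebraic}
Every solution algebraic over $\C(r)$ has $z=0$.
\end{proposition}

\begin{proof}
Suppose $z\ne0$, and view $\theta$ as a meromorphic form on the compact Riemann surface of $\C(r,z,w)$. By Lemma \ref{puiseux}, its only nonzero residues are $-e/\kappa$ at some points above $0$ and $-3e/\kappa$ at all points above $\infty$, where $e$ is the ramification index. Their sum is not zero, which contradicts the residue theorem.
\end{proof}

\subsection{Invariant Surfaces}
We write
$$v=v_0+r^{-1}v_1,\qquad v_0=s\,\partial_z+\kappa z\,\partial_\varphi,\qquad v_1=c\,r\partial_r-s\,\partial_\varphi .$$
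The field $v_0$ describes the elastica, and has the first integral $E=c+\kappa z^2/2$. The field $\C(z,w)$ is the function field of a curve of genus one over $\C(E)$. On this curve $v_0$ is dual to the regular differential $dw/(i\kappa zw)$, so it has neither zeros nor poles, and its kernel is $\C(E)$. There is one point above $w=0$ and one above $w=\infty$. At these two points $z$ has simple poles and $c$ has double poles, and they have no other poles.

\begin{lemma}\label{elliptic}
If $v_0f=\alpha c+\beta s^2$ with $f\in\C(z,w)$ and $\alpha,\beta\in\C(E)$, then $\alpha=\beta=0$.
\end{lemma}

\begin{proof}
We have $v_0(zs)=3s^2+2Ec-2$. So $f_1=f-\beta zs/3$ satisfies
$$v_0f_1=(\alpha-2E\beta/3)\,c+2\beta/3 .$$
Since $v_0$ raises the order of each pole by one, $f_1$ has at most simple poles, at the two points above. By Riemann--Roch, $f_1\in\C(E)+\C(E)z$, and so $v_0f_1\in\C(E)s$. We conclude because $1,c,s$ are linearly independent over $\C(E)$.
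\end{proof}

The next proof begins with a comparison of weights, as in \cite{Ni1,Um}.

\begin{proposition}\label{darboux}
If $0\neq P\in R$ and $vP=\Lambda P$ with $\Lambda\in R$, then $P$ is a unit.
\end{proposition}

\begin{proof}
We may multiply $P$ by units. Comparing extreme degrees in each variable, we see that $\Lambda$ has degree at most $1$ in $z$, exponents in $\{-1,0,1\}$ in $w$, and exponents in $\{-1,0\}$ in $r$.

Write $P=q_dz^d+q_{d-1}z^{d-1}+\cdots$ with $q_d\neq0$, and let $\lambda$ be the coefficient of $z$ in $\Lambda$. Then $\kappa\partial_\varphi q_d=\lambda q_d$. By the degrees in $r$ and $w$, $\lambda$ is a constant, so $q_d=w^bf(r)$. After dividing $P$ by $w^b$ we have $q_d=f(r)$ and $\lambda=0$. The coefficient of $z^d$ now gives $cf'+\kappa\partial_\varphi q_{d-1}=\Lambda f$. Thus $\Lambda$ has no term of degree $0$ in $w$, and
$$\Lambda=\Lambda_0+\Lambda_1/r,\qquad \Lambda_0,\Lambda_1\in\C c+\C s .$$

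Now write $P=r^p(P_0+P_1r^{-1}+\dots+P_nr^{-n})$ with $P_j\in\C[z,w^{\pm1}]$ and $P_0P_n\ne0$. The coefficient of $r^p$ gives $v_0P_0=\Lambda_0P_0$. If $z$ has weight $1$ and $w$ has weight $2$ or $-2$, then $v_0$ raises the highest weight by at most $1$. So $\Lambda_0$ contains neither $w$ nor $w^{-1}$. Hence $\Lambda_0=0$, and $P_0=G(E)$ for a rational function $G$.

Let $\Lambda_1=\alpha c+\beta s$. Since $s=v_0z$ and $-s\partial_\varphi E=s^2$, the coefficient of $r^{p-1}$ gives
$$v_0(P_1-\beta Gz)=(\alpha-p)\,G\,c-G's^2 .$$
By Lemma \ref{elliptic}, $\alpha=p$ and $G$ is constant. The coefficient of $r^{p-n-1}$ then gives
$$-nc-s\,\frac{\partial_\varphi P_n}{P_n}=\beta s .$$
Let $e\geq0$ be the order of $P_n$ along $w=1$. Letting $w\to1$, we obtain $-n-e=0$. So $n=0$, and $P=Gr^p$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariant}]
Primes of height one are principal, so they are excluded by Proposition \ref{darboux}. A stable maximal ideal would contain $vr=c$ and $vz=s$, which is impossible. There remains the case of an invariant irreducible curve. If $c$ vanished on it, then $w$ would be constant there, so $\kappa z=s/r$ and $s=vz=-sc/(\kappa r^2)=0$. This contradicts $c^2+s^2=1$. Hence $r$ is not constant on the curve, which therefore defines an algebraic solution. By Proposition \ref{algebraic}, $z=0$ on it, and so $s=0$.
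\end{proof}

\begin{corollary}\label{generic}
The constants of $F$ are $\C$. Every solution with $z\ne0$ in a differential field $L$ defines a differential embedding $F\to L$.
\end{corollary}

\begin{proof}
If $p/q$ is a nonzero constant in lowest terms, then $p\mid vp$ and $q\mid vq$. So $p/q$ is a multiple of some $r^aw^b$, and $ac/r+ib(\kappa z-s/r)=0$ forces $a=b=0$. For a solution with $z\ne0$, the kernel of $R\to L$ is a stable prime which does not contain $z$, so it is zero.
\end{proof}

\section{The Galois Groups of the Variational Equations}

We keep the notation of \S\ref{VE}, and prove:

\begin{theorem}\label{galois}
For every $k\geq1$ we have $G_k=\cJ_k$.
\end{theorem}

This is the Picard--Vessiot counterpart of the conclusion of \cite[Theorem 1]{CW}, and Lemma \ref{bessel} plays the role of the hypotheses made there. We give a direct proof, without pseudogroups.

Let $\widehat D=D+X_{A_2}$, acting on $F[\zeta,\eta]$. It preserves $\cO[\zeta,\eta]$. Expanding by degree in $(z,y)$, we find
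\begin{equation}\label{expand}
\widehat D=D_0+D_2+\cdots,\qquad D_2=\frac{y^3\partial_z+3y^2\eta\,\partial_\zeta}{2r^3},\qquad A_3=\frac{y\eta^3}{2r^3}+O(y^3),
\end{equation}
where the omitted terms of $\widehat D$ raise the degree by at least $4$.

\subsection{The First Variational Equation}

\begin{lemma}\label{G1}
We have $G_1=\SL$.
\end{lemma}

\begin{proof}
A proper closed subgroup of $\SL$ has a solvable identity component, so it permutes a finite nonempty set of lines. Suppose that $G_1$ is such a subgroup. The components of $g^{-1}(\zeta,\eta)$ are killed by $\widehat D$. Form the product of the linear forms in these components which define the lines, and divide it by one of its nonzero coefficients. We get a squarefree form $P\in F[\zeta,\eta]$ of degree $n\geq1$ with $\widehat DP=\Lambda P$ and $\Lambda\in F$. Rescale $P$ so that it is primitive in $\cO[\zeta,\eta]$. Then $\Lambda\in\cO$ by Gauss's lemma.

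By Lemma \ref{bessel}(1), the part of $P$ of lowest degree in $(z,y)$ lies in $\C(r)W^n$. After another rescaling it is $W^n$. In particular all coefficients of $P$ lie in the maximal ideal of $\cO$.

If $n\geq2$, the discriminant $\Delta$ of $P$ is therefore a nonzero nonunit of $\cO$. The discriminant is $\SL$-invariant and homogeneous of degree $2n-2$, so $D\Delta=(2n-2)\Lambda\Delta$. This contradicts Lemma \ref{bessel}(2).

So $n=1$. Write $P=W+P_2+P_3+\cdots$ and $\Lambda=\Lambda_0+\Lambda_1+\cdots$, by degree in $(z,y)$. Then $\Lambda_0=0$ and
$$D_0P_2=\Lambda_1W,\qquad D_0P_3+D_2W=\Lambda_1P_2+\Lambda_2W .$$
Let $f_j$ be the restriction of $P_j$ to the diagonal. The first equation gives $D_0f_2=0$, so $f_2=0$ by Lemma \ref{bessel}(1). Since $D_2W=-y^3\eta/r^3$, the second gives $D_0f_3=y^4/r^3$. This contradicts Lemma \ref{bessel}(3).
\end{proof}

\subsection{The Higher Variational Equations}
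As in the reduction methods of \cite{ADW,CW}, we ask whether a unipotent gauge transformation can remove the off-diagonal block of the system. This is a question about rational solutions.

\begin{lemma}\label{G2}
We have $G_2=\cJ_2$.
\end{lemma}

\begin{proof}
The group $U_2\simeq S_3$ is an irreducible $\SL$-module, and $G_2$ maps onto $\SL$. So $G_2\cap U_2$ is $U_2$ or is trivial. Suppose it is trivial. Then $G_2$ is a Levi subgroup, and after multiplying $g$ on the right by a constant jet we may assume that $G_2=\SL$.

Write $g=(\mathrm{id}+X_Q)\circ g_1$ with $g_1\in\SL(\cE_2)$ and $Q\in\cE_2\otimes S_3$. The Galois group fixes $Q$, so $Q\in F\otimes S_3$. The quadratic part of $Dg=X_A\circ g$ reads
$$\widehat DQ=A_3 .$$
Let $q\in\cO$ be the least common denominator of the coefficients of $Q$. From
$q\widehat D(qQ)-(Dq)\,qQ=q^2A_3$ we get $q\mid Dq$. So $q$ is a unit, by Lemma \ref{bessel}(2). Let $Q_1$ be the part of $Q$ of degree one in $(z,y)$. By \eqref{expand}, $D_0Q_1=y\eta^3/(2r^3)$. On the diagonal, this contradicts Lemma \ref{bessel}(3).
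\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
For $d\geq3$, the Poisson brackets of $S_3$ with $S_d$ span a nonzero submodule of $S_{d+1}$, hence all of it. So $S_3$ is the abelianization of the nilpotent algebra $\Lie(U_k)$. By Lemma \ref{G2}, $\Lie(G_k)\cap\Lie(U_k)$ maps onto $S_3$, and it is therefore equal to $\Lie(U_k)$. As $G_k$ maps onto $\SL$, the theorem follows.
\end{proof}

\begin{corollary}\label{jets}
Let $L$ be a differential extension of $F$. Suppose that $Y=Y_1\varepsilon+\dots+Y_k\varepsilon^k$, with $Y_j\in L^2$ and $Y_1\neq0$, satisfies \eqref{VEk} modulo $\varepsilon^{k+1}$. Then its $2k$ coefficients are algebraically independent over $F$.
\end{corollary}

\begin{proof}
Let $T$ be a jet with indeterminate coefficients, and extend $D$ to $F[T]$ by $DT=X_A(T)$. The relations satisfied by $Y$ form a prime differential ideal $I$. The coefficients of $a=g^{-1}\circ T$ are constants, and they are polynomial coordinates on $\cE_k[T]$. Hence $\cE_kI$ is generated by an ideal $I_0\subset\C[a]$, see \cite[Lemma 1.23]{PS}. Since $I$ is defined over $F$, the zero set of $I_0$ is stable under $G_k=\cJ_k$. Since $Y_1\neq0$, this set contains a jet with nonzero linear term.

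All such jets form one $\cJ_k$-orbit, which is dense. Indeed, a jet $(p(\varepsilon),q(\varepsilon))$ can be moved by $\SL$ so that $p'(0)\neq0$. It is then the image of $(\varepsilon,0)$ under the area-preserving map $(\zeta,\eta)\mapsto(p(\zeta),\,q(\zeta)+\eta/p'(\zeta))$. So $I_0=0$ and $I=0$.
\end{proof}

\subsection{Absence of Symmetries}
We shall use Theorem \ref{galois} only through the next statement. All derivations are $\C$-linear.

\begin{proposition}\label{key}
Let $(L,D)$ be a differential extension of $F$ of finite transcendence degree. Let $\xi$ be a derivation of $L$ with $\xi r=0$ and $[D,\xi]\in L\xi$. Then $\xi$ vanishes on $F$.
\end{proposition}

\begin{proof}
Write $[D,\xi]=\mu\xi$. Adjoin indeterminates $e_0,e_1,\dots$, and set
$$\xi e_j=e_{j+1},\qquad De_0=-\mu e_0,\qquad De_{j+1}=\xi De_j+\mu e_{j+1}.$$
The relation $[D,\xi]=\mu\xi$ still holds, and $\chi=e_0\xi$ commutes with $D$. So the ring homomorphism $\exp(\varepsilon\chi)$ fixes $r$ and commutes with $D$. By Taylor's formula, $Y=\exp(\varepsilon\chi)(z,y)-(z,y)$ satisfies \eqref{VEk} to all orders. Its coefficients up to order $k$ lie in $L(e_0,\dots,e_{k-1})$. If $\xi F\neq0$, then $Y_1\ne0$, and Corollary \ref{jets} gives $2k\leq k+\operatorname{tr.deg}(L/F)$ for every $k$. This is absurd.
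\end{proof}

\section{Back to Capillary Surfaces}

\subsection{Nonexistence of Closed Forms}

\begin{theorem}\label{closed}
No arc of the graph of a profile is in closed form.
\end{theorem}

We begin with a variant of Proposition \ref{key}. Let $(L,D)$ be a differential extension of $F$, finitely generated as a field. A \emph{foliation} is an $L$-subspace of $\Der(L/\C)$ which is closed under brackets and contains $D$. We call it \emph{vertical} if each of its elements restricts on $F$ to an $L$-multiple of $D$.

\begin{lemma}\label{step}
Let $\cN\subset\cM$ be foliations with $\dim\cM/\cN\leq1$. If $\cN$ is vertical, so is $\cM$.
\end{lemma}

\begin{proof}
Let $\cN^\circ$ and $\cM^\circ$ be the subspaces of elements which kill $r$. They are closed under brackets and, as $Dr=1$, under $[D,\cdot\,]$. The space $\cN^\circ$ kills $F$. Suppose that $\cM^\circ$ does not, and write $\cM^\circ=\cN^\circ+L\xi$.

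If $\xi z=0$, then $\cM^\circ$ kills $z$. So $[D,\xi]z=0$, that is $\xi(s/c)=0$. Then $\xi w=0$ and $\xi F=0$, a contradiction. We may therefore assume that $\xi z=1$, so that $\cN^\circ=\{\nu\in\cM^\circ:\nu z=0\}$. It follows that $[\xi,\cN^\circ]\subset\cN^\circ$.

Let $L'\supset F$ be the common kernel of $\cN^\circ$. It is stable under $D$ and $\xi$. On $L'$ we have $[D,\xi]=\mu\xi$ with $\mu=[D,\xi]z\in L'$. Since $\xi z=1$, this contradicts Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Suppose that $\cA_0\subset\dots\subset\cA_m=\cA$ and $\Phi_l,r,z\in\cA$ give a closed form, defined on a disc $Z\subset U$. We shall build a chain of foliations from these data.

\emph{Forms attached to the chain.} To each step we attach K\"ahler differentials of $\cA_{i+1}$ over $\C$. For a step (O), we take $\omega=df-\sum_j(\partial_jf)\,dt_j$. For a step (G), we take the components of
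$$\omega=g^{-1}dg-\operatorname{Ad}(g^{-1})\Theta,\qquad\Theta=\sum\Theta_j\,dt_j .$$
Let $I_i\subset\Omega^1_{\cA_i}$ be the submodule generated by the forms of the first $i$ steps. These forms vanish as holomorphic forms on $U$, and by induction $\Omega^1_{\cA_i}=I_i+\sum\cA_i\,dt_j$. Consequently a K\"ahler form over $\cA_i$ which vanishes on $U$ lies in the exterior ideal generated by $I_i$. This applies to $dI_i$. In a step (G) it also applies to the curvature of $\Theta$, so that
\begin{equation}\label{MC}
d\omega+\tfrac12[\omega,\omega]\equiv0\pmod{I_i}.
\end{equation}

\emph{Restriction to the curve.} Let $L$ be the fraction field of $\cA|_Z$. A vector field tangent to $Z$ is given by the minors of the Jacobian matrix of $\Phi$, so $L$ is stable under $D=d/dr$. With $p=Dz=s/c$, the system \eqref{sys} gives $Dp=(1+p^2)(\kappa z/c-p/r)$. As $z\ne0$, we get $c,s\in L$. So $F\subset L$ by Corollary \ref{generic}.

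Let $\cN_i\subset\Der(L/\C)$ be the annihilator of the image of $I_i$ in $\Omega^1_L$. It contains $D$, and it is a foliation because $dI_i\equiv0$ modulo $I_i$. We have $\cN_0=\Der(L/\C)$. An element $\nu\in\cN_m$ is determined by the $\nu t_j$, which satisfy the $N-1$ independent equations $\sum_j(\partial_j\Phi_l)\,\nu t_j=0$. Hence $\cN_m=LD$, which is vertical.

\emph{Descending induction.} Suppose that $\cN_{i+1}$ is vertical. For a step (O), $\dim\cN_i/\cN_{i+1}\le1$, so $\cN_i$ is vertical by Lemma \ref{step}. For a step (G), choose components $\omega_1,\dots,\omega_n$ of $\omega$ which form a basis of the dual of $\cN_i/\cN_{i+1}$. Take $\xi_1,\dots,\xi_n\in\cN_i$ with $\omega_l(\xi_j)=\delta_{lj}$. For $\nu\in\cN_{i+1}$, \eqref{MC} gives
$$\omega_l([\nu,\xi_j])=-d\omega_l(\nu,\xi_j)=0,$$
so that $[\nu,\xi_j]\in\cN_{i+1}$. Each $\cN_{i+1}+L\xi_j$ is thus a foliation, and it is vertical by Lemma \ref{step}. Their sum $\cN_i$ is then vertical too.

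We conclude that $\Der(L/\C)$ is vertical. This is false, since its restrictions to $F$ span a space of dimension $3$.
\end{proof}

\subsection{Families and First Integrals}
The following standard lemma reduces an arbitrary coefficient field to a finitely generated one.

\begin{lemma}\label{field}
Let $\C(r)\subset K\subset L$ be differential fields, and let $x\in L^n$ satisfy $Dx_j\in\C(r)[x]$ for all $j$. There is a differential subfield $K_0\subset K$, finitely generated as a field over $\C(r)$, over which $K$ and $K_0(x)$ are linearly disjoint.
\end{lemma}

\begin{proof}
Let $K_0$ be generated over $\C(r)$ by the coefficients of a reduced Gr\"obner basis of the ideal of relations of $x$ over $K$. Linear disjointness follows. Let $P$ be in this basis, and let $P^D$ be obtained by differentiating its coefficients. Then $P^D+\sum(Dx_j)\partial_jP$ lies in the ideal, and $P^D$ involves only standard monomials. So $-P^D$ is the normal form of $\sum(Dx_j)\partial_jP$, and it has coefficients in $K_0$.
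\end{proof}

\begin{theorem}\label{families}
Let $u(r,b)$ and $s(r,b)$ be a holomorphic family of solutions of \eqref{YL} and the sines of their inclinations, on a product of discs $U\times V$, with $\partial_bu\not\equiv0$. Let $f$ be $u$ or $s$.
\begin{enumerate}
\item The functions $f,\partial_bf,\partial_b^2f,\dots$ are algebraically independent over the field $K$ of meromorphic functions of $r\in U$.
\item For all but countably many $a\in U$, the function $b\mapsto f(a,b)$ satisfies no algebraic differential equation.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $D=\partial_r$ and $\xi=\partial_b$, and suppose that $f$ is $\xi$-algebraic over $K$. Applying $D$ to a minimal relation shows that $Df$ is $\xi$-algebraic over $K$ as well. By \eqref{sys}, so are $z=u$ and $w$. Choose $k\ge1$ such that $\xi^kz$ and $\xi^kw$ are algebraic over $K(\xi^jz,\xi^jw:j<k)$.

Apply Lemma \ref{field} to the tuple $x$ formed by $1/w$, $1/c$ and the $\xi^jz,\xi^jw$ for $j\le k$. By linear disjointness, $\xi^kz$ and $\xi^kw$ are algebraic over $K_0(\xi^jz,\xi^jw:j<k)$. So the finitely generated field $K_0(x)$ is stable under $\xi$ and $D$. It contains $F$, by Corollary \ref{generic}. Proposition \ref{key} gives $\partial_bu=0$, a contradiction.

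(2) By (1), any finite set of distinct monomials in the $\partial_b^jf$ is linearly independent over $K$, the field of constants of $\partial_b$. Its Wronskian in $b$ is then a nonzero holomorphic function. It vanishes identically on $\{a\}\times V$ only for a discrete set of values $a$. There are countably many such sets of monomials. Outside the union of the corresponding discrete sets, the $\partial_b^jf(a,b)$ are algebraically independent over $\C$.
\end{proof}

\begin{theorem}\label{integrals}
Let $I(r,z,y)$ be a nonconstant holomorphic germ with $DI=0$, at a point of $X$ where $c\neq0$. Then the partial derivatives of $I$ of all orders generate a field of infinite transcendence degree.
\end{theorem}

\begin{proof}
Let $L$ be generated over $F$ by these derivatives. The derivation $\xi=I_y\partial_z-I_z\partial_y$ preserves $L$ and commutes with $D$. If $L$ had finite transcendence degree, Proposition \ref{key} would give $I_y=I_z=0$. Then $I_r=DI=0$, and $I$ would be constant.
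\end{proof}

\subsection{Algebraic Relations between Profiles}

\begin{theorem}\label{independent}
Let $u_1,\dots,u_n$ be profiles on a common disc, for constants $\kappa_1,\dots,\kappa_n\in\C^*$. If $u_i\neq\pm u_j$ for $i\ne j$, then $u_1,u_1',\dots,u_n,u_n'$ are algebraically independent over $\C(r)$.
\end{theorem}

We need two lemmas. The first says that the equation is strongly minimal.

\begin{lemma}\label{minimal}
For any solution $(z,w)$ and any differential field $K\supset\C(r)$, the transcendence degree of $K(z,w)$ over $K$ is $0$ or $2$.
\end{lemma}

\begin{proof}
Suppose it is $1$, so that $z\neq0$. By Lemma \ref{field}, applied to $(z,w,1/w,1/c)$, we may assume that $K$ is finitely generated. Let $\xi$ be a nonzero $K$-derivation of $L=K(z,w)\supset F$. Then $[D,\xi]$ is a $K$-derivation, hence a multiple of $\xi$. As $\xi F\neq0$, this contradicts Proposition \ref{key}.
\end{proof}

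From now on, the index $j$ denotes the objects $R_j,F_j,X_j,v_j,\cO_j,\dots$ attached to $u_j$ through Corollary \ref{generic}.

\begin{lemma}\label{pairs}
If $L=F_1F_2$ is algebraic over $F_1$, then $u_2=\pm u_1$.
\end{lemma}

\begin{proof}
The field $L$ is finite over both $F_1$ and $F_2$.

\emph{Step 1: $R_2$ is integral over $R_1$.} Let $x\in X_1\setminus(\Gamma_+\cup\Gamma_-)$. The formal trajectory of $v_1$ through $x$ defines a map $R_1\to\C[[\ell]]$, which is injective by Theorem \ref{invariant}. We get a differential embedding of $F_1$ in the algebraically closed field of Puiseux series in $r-r(x)$. Every extension of it to $L$ is differential, and sends $R_2$ to series without pole, by Lemma \ref{puiseux}(1).

Let $p/q$, in lowest terms, be a coefficient of the minimal polynomial over $F_1$ of an element of $R_2$. By what precedes, it has no pole at $x$ along the trajectory. If $q$ were not a unit, we could choose $x$ with $q(x)=0\neq p(x)$, and there would be such a pole. So $p/q\in R_1$. By symmetry, $R_1$ and $R_2$ have the same integral closure $B$ in $L$.

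\emph{Step 2: the planes correspond.} The derivation $c_1c_2D$ equals $c_2v_1$ on $R_1$ and $c_1v_2$ on $R_2$, so it preserves the ring $R_1R_2$. By Seidenberg's theorem \cite{Se} (a derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure), it preserves $B$. Let $\mathfrak q$ be a prime of $B$ above the ideal $(z_1,w_1-1)$ of $R_1$. It is minimal over the stable ideal $(z_1,w_1-1)B$, hence stable. As $c_1\notin\mathfrak q$, the nonzero prime $\mathfrak q\cap R_2$ is stable under $v_2$. By Theorem \ref{invariant} and the second substitution \eqref{sym}, we may assume that it is $(z_2,w_2-1)$. In particular $D$ preserves $B_{\mathfrak q}$.

\emph{Step 3: $B_{\mathfrak q}$ is \'etale over $\cO_1$ and $\cO_2$.} Suppose that a height one prime $\mathfrak p$ of $B_{\mathfrak q}$ is ramified over a prime element $p$ of $\cO_j$. Then $p\in\mathfrak p^2B_{\mathfrak p}$, so $Dp\in\mathfrak pB_{\mathfrak p}\cap\cO_j=p\cO_j$. This contradicts Lemma \ref{bessel}(2). Thus the normal ring $B_{\mathfrak q}$ is unramified in codimension one over the regular ring $\cO_j$. By purity of the branch locus \cite[Tag 0BMB]{St}, it is \'etale over it.

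The completion of $B_{\mathfrak q}$ is therefore $\kk[[z_1,y_1]]=\kk[[z_2,y_2]]$, where $\kk$ is finite over $\C(r)$. Writing $(z,y)=(z_1,y_1)$, we have
$$(z_2,y_2)=\Psi_1(z,y)+\Psi_2(z,y)+\cdots,$$
with $\Psi_d$ homogeneous of degree $d$ over $\kk$ and $\Psi_1$ invertible.

\emph{Step 4: comparison of the expansions.} The map $\Psi_1$ is an equivalence of Bessel systems, so $\kappa_1=\kappa_2=\kappa$ by Lemma \ref{bessel}(4). For a pair $\Psi=(f,h)$ of forms of degree $d$ in $z,y$, put
$$\nabla\Psi=(D_0f-h/r,\ D_0h-\kappa rf),\qquad [\Psi]=\eta f-\zeta h .$$
Then $D_0[\Psi]=[\nabla\Psi]$. By Lemma \ref{bessel}(1), $\nabla\Psi=0$ implies $\Psi=0$ if $d\neq1$, and $\Psi\in\C\cdot(z,y)$ if $d=1$.

We now insert the expansion of $(z_2,y_2)$ in \eqref{sys}. Degrees one and two give $\Psi_1=\lambda(z,y)$ with $\lambda\in\C^*$, and $\Psi_2=0$. Degree three gives
$$\nabla\Psi_3=\Big((\lambda^3-\lambda)\frac{y^3}{2r^3},\,0\Big),\qquad\text{so}\qquad D_0[\Psi_3]=(\lambda^3-\lambda)\frac{y^3\eta}{2r^3}.$$
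Restricting to the diagonal and using Lemma \ref{bessel}(3), we get $\lambda=\pm1$. By the first substitution \eqref{sym}, which changes the sign of $u_2$, we may assume that $\lambda=1$. If $(z_2,y_2)\neq(z,y)$, the first nonzero $\Psi_d$ with $d\geq2$ satisfies $\nabla\Psi_d=0$, which is impossible. Hence $z_2=z_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{independent}]
Take a counterexample with $n$ minimal, and let $L=F_1\cdots F_n$. By Corollary \ref{generic}, $n\geq2$. Any $n-1$ of the fields $F_j$ are algebraically independent over $\C(r)$, and $L$ is algebraic over their compositum by Lemma \ref{minimal}. Lemma \ref{pairs} then shows that $n\geq3$.

Let $L'=L(\zeta,\eta)$, where $\zeta,\eta$ are indeterminates subject to the first variational equation of $u_3$. Then $\xi_3=\zeta\partial_z+\eta\partial_y$ is a nonzero derivation $F_3\to L'$ which commutes with $D$.

For $i\neq j$, let $T_{ij}$ be the space of derivations $L\to L'$ which kill $F_l$ for all $l\ne i,j$. Restriction to $F_i$ is an isomorphism from $T_{ij}$ onto the space of $\C(r)$-derivations $F_i\to L'$, and it commutes with $[D,\cdot\,]$. The same holds for $F_j$. Extend $\xi_3$ to an element of $T_{13}$, restrict this to $F_1$, and extend the result to $\xi\in T_{12}$. Then $\xi$ commutes with $D$, kills $F_3$ and does not kill $F_1$.

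Finally put $\xi\zeta=\xi\eta=0$. The equations of $\zeta,\eta$ have their coefficients in $F_3$, so $\xi$ commutes with $D$ on $L'$. This contradicts Proposition \ref{key} for $F_1\subset L'$.
\end{proof}

\section{An Example}

Let $\kappa>0$, and let $\gamma$ be the contact angle. Against a single vertical plate, the liquid rises to a height $h$ given by the elementary formula $\kappa h^2=2(1-\sin\gamma)$. Now take a circular tube of radius $a$, and let $h_a(\gamma)$ be the height of the meniscus on the axis. This is the quantity which Jurin's law $h_a\approx2\cos\gamma/(\kappa a)$ and the formulas of Laplace and Rayleigh approximate.

\begin{corollary}
For all but countably many $a>0$, the function $\gamma\mapsto h_a(\gamma)$ satisfies no algebraic differential equation on $(0,\pi)$.
\end{corollary}

\begin{proof}
Let $u(r,b)$ be the solution which is regular on the axis, with $u(0,b)=b$. It solves the Volterra system
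$$s=\frac\kappa r\int_0^r\rho\,u\,d\rho,\qquad u=b+\int_0^r\frac{s\,d\rho}{\sqrt{1-s^2}} .$$
By the implicit function theorem it is holomorphic near $(a,0)$ for every $a>0$. In terms of modified Bessel functions,
$$u=b\,I_0(\sqrt\kappa\,r)+O(b^3),\qquad s=b\sqrt\kappa\,I_1(\sqrt\kappa\,r)+O(b^3).$$
So $b\mapsto s(a,b)$ is invertible near $0$. By uniqueness for the capillary problem \cite{Fi}, the height $b=h_a(\gamma)$ is determined near $\gamma=\pi/2$ by $s(a,b)=\cos\gamma$.

Suppose that $h_a$ is differentially algebraic. The field generated by $\cos\gamma$, $\sin\gamma$ and the derivatives of $h_a$ then has finite transcendence degree. It is stable under $d/db=(1/h_a')\,d/d\gamma$ and contains $s(a,b)$. So $b\mapsto s(a,b)$ is differentially algebraic. Cover $(0,\infty)$ by countably many discs and apply Theorem \ref{families}(2): this can happen only for countably many $a$.
\end{proof}

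\section{Conclusion}

The plane is the only capillary surface of revolution under gravity whose meridian has a closed form. Its variational equations also govern the other solutions: the single obstruction of Lemma \ref{bessel}(3) both makes the Galois groups maximal and excludes algebraic relations between profiles.

Several questions are not settled here. We do not know whether exceptional radii occur in Section 6. Our proofs concern surfaces in $\mathbb R^3$; in higher dimension the Bessel equation has another order, and Lemma \ref{bessel} would have to be replaced. For a drop which rotates under gravity, the plane is no longer a solution, and the Galois groups would have to be computed by other means.

\end{document}
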